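\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pl}{\mathsf{PL}}
\newcommand{\dist}{\operatorname{dist}}

\title{Indecomposable Quasiconformal Maps by Mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McMillan proved that nearly conformal homeomorphisms of closed Riemannian
manifolds are limits of piecewise linear ones, and deduced that in each
dimension at least $5$ some quasiconformal map is not a composition of nearly
conformal maps. We give a short proof, by showing that the ordinary
mollification of a nearly conformal homeomorphism is already a nearly conformal
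diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of two results of McMillan \cite{McM} about
quasiconformal homeomorphisms of closed Riemannian manifolds. The first is an
approximation theorem, and the second is an obstruction that follows from it.

The approximation theorem (Theorem \ref{thm:approx}) says that a map whose
dilatation is below a threshold depending only on the dimension is a uniform
limit of piecewise linear ($\pl$) homeomorphisms. We obtain diffeomorphisms as
well. The proof is to average the map over small balls and differentiate the
average.

The obstruction (Corollary \ref{cor:indec}) says that for each $d\ge5$ some
quasiconformal map of $S^3\times S^{d-3}$ is not a composition of maps below
that threshold, even if the metric may change from one factor to the next.

\subsection{History}

Following \cite{McM}, a \emph{$K$-small factorization} of $f$ is an expression
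$f=f_r\circ\cdots\circ f_1$ whose factors are $K$-quasiconformal homeomorphisms
of Riemannian manifolds. In the plane, the measurable Riemann mapping theorem
provides one for every quasiconformal $f$ and every $K>1$; see \cite{Ahl}.
Gehring \cite{Geh87} asked what happens in higher dimensions.

Fletcher and Markovic \cite{FM} factored $C^1$ diffeomorphisms of spheres into
maps that are nearly isometric. He and Liu \cite{HL} showed that from dimension
$3$ on, one cannot always require the dilatations of the factors to multiply to
that of $f$. McMillan \cite{McM} answered the question negatively for closed
manifolds. The strategy of playing an approximation theorem against a
non-approximable homeomorphism comes from that paper, which credits Sullivan
with suggesting the approach.

\subsection{Approximation by smooth and piecewise linear homeomorphisms}

Manifolds and metrics are smooth unless stated otherwise. No orientability is
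assumed, and maps may reverse orientation.

\begin{theorem}\label{thm:approx}
For every dimension $d$ and every $K'>1$ there is $K=K(d,K')>1$ such that every
$K$-quasiconformal homeomorphism $f\colon M\to N$ of closed Riemannian
$d$-manifolds is
\begin{enumerate}
\item a uniform limit of $K'$-quasiconformal diffeomorphisms, and
\item a uniform limit of $K'$-quasiconformal homeomorphisms that are $\pl$
relative to any prescribed smooth triangulations of $M$ and $N$.
\end{enumerate}
\end{theorem}

Put $K_{\pl}=K(d,2)$. Part (2) then gives both assertions of
\cite[Theorem 1.1]{McM}. The proof there chooses triangulations with uniformly
full simplices, controls how $f$ changes the shape of each simplex, and passes
to a secant approximation. None of these steps is needed here.

Smoothing a homeomorphism by averaging is an old idea. Shikata \cite{Shi} and
Karcher \cite{Kar} approximated nearly isometric bilipschitz maps of manifolds
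by diffeomorphisms. Kondo and Tanaka \cite{KT} treated more general Lipschitz
maps by embedding the target, mollifying and projecting back, as we do. For
Euclidean domains, Kopylov \cite{Kop} approximated nearly conformal maps by
smooth quasiconformal ones, and Wu \cite{Wu} describes the smoothing by
convolution of maps close to similarities. We use none of these results, but our
proof belongs to the same circle of ideas. The differential of a nearly
conformal map can be unbounded and can rotate, so we let the derivative fall on
the averaging kernel. It is then enough to know that on each small ball $f$ is
uniformly close to some similarity.

The second ingredient is topological.

\begin{theorem}[{\cite[Theorem 1.2]{McM}}]\label{thm:far}
For $d\ge5$, the manifold $S^3\times S^{d-3}$ has an orientation preserving
quasiconformal self-homeomorphism that is not a uniform limit of
$\pl$-homeomorphisms.
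\end{theorem}

Section \ref{sec:far} derives this in a paragraph from the same classical
theorems as \cite{McM}; we claim no new idea for that step. Because Theorem
\ref{thm:approx} produces diffeomorphisms, there is also an explicit example
that needs none of those theorems.

\begin{proposition}\label{prop:milnor}
There is an exotic $7$-sphere with a bilipschitz self-homeomorphism that is not
a uniform limit of diffeomorphisms.
\end{proposition}

\subsection{Indecomposable quasiconformal mappings}

\begin{corollary}\label{cor:indec}
The maps of Theorem \ref{thm:far} and Proposition \ref{prop:milnor} have no
$K_{\pl}$-small factorization, whatever Riemannian metrics are used and whatever
Riemannian manifolds the factorization passes through.
\end{corollary}

\begin{proof}
For maps of compact metric spaces, composition respects uniform limits. By
Theorem \ref{thm:approx}, a map with a $K_{\pl}$-small factorization is
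therefore a uniform limit of diffeomorphisms. Choosing a triangulation on each
manifold in the chain shows likewise that it is a uniform limit of
$\pl$-homeomorphisms.
\end{proof}

\subsection{Structure of paper}

Sections \ref{sec:qc} and \ref{sec:pl} state the classical facts that we use
about quasiconformal maps and triangulations. Section \ref{sec:iso} contains one
compactness lemma, and Section \ref{sec:proof} proves Theorem \ref{thm:approx}
from it. The examples are constructed in Section \ref{sec:far}.

\subsection{Discussion}

The whole proof of Theorem \ref{thm:approx}(1) is in Sections \ref{sec:iso} and
\ref{sec:proof}. It involves no triangulation and no isometric embedding. Its
analytic input is compactness and Liouville's theorem, which \cite{McM} also
uses, and as there the threshold is not explicit. With the definition of $\pl$
map adopted in \cite{McM}, part (2) is immediate from part (1). Section
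\ref{sec:pl} serves only to get the stricter version with prescribed
triangulations. We do not address Gehring's question for Euclidean domains.

\section{Quasiconformal mappings}\label{sec:qc}

\subsection{Dilatation}

For a homeomorphism $f$ of Riemannian $d$-manifolds, set
\[
K(f,x)=\limsup_{r\to0}
\frac{\max\{\dist(f(x),f(z)):\dist(x,z)=r\}}
     {\min\{\dist(f(x),f(z)):\dist(x,z)=r\}}.
\]
The map is \emph{quasiconformal} if $K(f,x)$ is bounded. Its \emph{dilatation}
$K(f)$ is then the essential supremum of $K(f,x)$, and $f$ is
\emph{$K$-quasiconformal} if $K(f)\le K$. Bilipschitz maps are quasiconformal.

If $f$ is bilipschitz, or quasiconformal with $d\ge2$, then at almost every $x$
it has an invertible differential, and $K(f,x)$ is the ratio of the largest to
the smallest singular value of $df_x$ \cite[\S\S32--34]{Vai}. Hence $K$ is
submultiplicative under composition with bilipschitz maps.

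\subsection{Compactness and rigidity}

Let $d\ge2$, let $B(R)$ be the open ball of radius $R$ about $0\in\R^d$, and let
$e_1$ be the first basis vector.

\begin{theorem}[{\cite[\S\S19--21, 37]{Vai}}]\label{thm:compact}
Let $R>1$, and let $h_j\colon B(R)\to\R^d$ be quasiconformal embeddings with
$h_j(0)=0$, $|h_j(e_1)|=1$ and $K(h_j)\to1$. Then a subsequence converges
locally uniformly to a $1$-quasiconformal embedding.
\end{theorem}

The reference works with the maximal dilatation. This lies between $K(h)$ and
$K(h)^{d-1}$, so the statement is the same for either.

\begin{theorem}[Liouville's theorem; \cite{Geh62}, \cite{TV85}]\label{thm:liouville}
Every $1$-quasiconformal embedding $\R^d\to\R^d$ is a similarity, that is, it
has the form $u\mapsto cAu+b$ with $c>0$ and $A\in O(d)$.
\end{theorem}

\section{Piecewise linear mappings}\label{sec:pl}

A \emph{smooth triangulation} of a closed manifold $X$ is a homeomorphism
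$a\colon|S|\to X$, with $S$ a finite simplicial complex, that is a smooth
embedding on each closed simplex. Such a map is bilipschitz. A homeomorphism
$g\colon M\to N$ is \emph{$\pl$ relative to} smooth triangulations $a$ of $M$
and $b$ of $N$ if $b^{-1}ga$ is piecewise linear.

\begin{theorem}[Whitehead \cite{Whi}; see {\cite[\S10]{Mun}} or \cite{Lur}]
\label{thm:whitehead}
Every closed manifold has a smooth triangulation. Given two of them, $a$ and
$b$, there are smooth triangulations $a'$ and $b'$, defined on subdivisions and
arbitrarily $C^1$-close to $a$ and $b$ on each simplex, such that $(b')^{-1}a'$
is piecewise linear.
\end{theorem}

\begin{lemma}\label{lem:pl}
Let $a$ and $b$ be smooth triangulations of a closed Riemannian manifold $X$,
and let $\epsilon>0$. There is a bilipschitz homeomorphism $w$ of $X$, uniformly
within $\epsilon$ of the identity, such that $K(w)\le1+\epsilon$ and $b^{-1}wa$
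is piecewise linear.
\end{lemma}

\begin{proof}
Take $w=(b'b^{-1})^{-1}(a'a^{-1})$, so that $b^{-1}wa=(b')^{-1}a'$. The
bilipschitz maps $a'a^{-1}$ and $b'b^{-1}$ are as close as we like to the
identity, and on each smooth piece the singular values of their differentials
are as close as we like to $1$.
\end{proof}

In \cite[\S3.2]{McM}, a homeomorphism $g$ is called $\pl$ as soon as $ga_0$ is a
smooth triangulation of $N$ for some smooth triangulation $a_0$ of $M$. This
includes all diffeomorphisms. Both conventions give the same uniform limits.
Indeed, Lemma \ref{lem:pl} provides $w_1,w_2$ near the identity with
$a_0^{-1}w_1a$ and $b^{-1}w_2ga_0$ piecewise linear, and then $w_2gw_1$ is $\pl$
relative to $a$ and $b$. Our theorems therefore hold under either convention.

\section{Almost conformal mappings and isometries}\label{sec:iso}

The next lemma is a standard qualitative form of the stability of Liouville's
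theorem; see \cite{Res} for quantitative forms.

\begin{lemma}\label{lem:iso}
For $d\ge2$ and $\eta>0$ there are $K_1>1$ and $R>1$ with the following
property. If $h\colon B(R)\to\R^d$ is a $K_1$-quasiconformal embedding with
$h(0)=0$ and $|h(e_1)|=1$, then some $A\in O(d)$ satisfies
\[
|h(u)-Au|\le\eta\qquad\text{for all }|u|\le1 .
\]
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $h_j$ with $K_1=1+1/j$ and $R=j$ for each
$j\ge2$. By Theorem \ref{thm:compact} and a diagonal argument, a subsequence
converges locally uniformly to a $1$-quasiconformal embedding
$A\colon\R^d\to\R^d$ with $A(0)=0$ and $|A(e_1)|=1$. By Theorem
\ref{thm:liouville}, $A\in O(d)$. So some $h_j$ is within $\eta$ of $A$ on the
closed unit ball, a contradiction.
\end{proof}

\section{Approximation of almost conformal mappings by diffeomorphisms}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}(1)]
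Treating components separately, we may assume that $M$ and $N$ are connected. A
homeomorphism of circles is a uniform limit of diffeomorphisms, and these have
dilatation $1$. So let $d\ge2$.

Fix a smooth $\chi\colon\R\to[0,\infty)$, positive at $0$ and zero on
$[1,\infty)$, such that $\rho(u)=\chi(|u|^2)$ has integral $1$ over $\R^d$. Put
$C=\int|\nabla\rho|$. Choose $\eta\in(0,1)$ so small that $\delta=2C\eta$
satisfies $\delta<1$ and $(1+\delta)/(1-\delta)\le K'$. Take $K_1$ and $R$ from
Lemma \ref{lem:iso}, and let $K=\sqrt{K_1}$. These choices depend only on $d$
and $K'$. Now fix a $K$-quasiconformal $f\colon M\to N$.

\smallskip\noindent\emph{Step 1: the average.}
Embed $N$ smoothly in some $\R^m$, not necessarily isometrically, and let
$\pi\colon U\to N$ be a smooth retraction of an open neighborhood. For $t>0$
below the injectivity radius of $M$, define smooth maps
\[
k(x,z)=t^{-d}\chi\Bigl(\frac{\dist(x,z)^2}{t^2}\Bigr),\qquad
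F_t(x)=\frac{\int_M k(x,z)f(z)\,dz}{\int_M k(x,z)\,dz}\in\R^m .
\]
Since $F_t(x)$ is an average of $f$ over the ball of radius $t$ about $x$, we
have $F_t\to f$ uniformly as $t\to0$. For small $t$, therefore,
\[
g_t=\pi\circ F_t\colon M\to N
\]
is defined and smooth, it is homotopic to $f$ through $\pi((1-s)f+sF_t)$, and
$g_t\to f$ uniformly. We show that $g_t$ is a $K'$-quasiconformal diffeomorphism
for all small $t$.

Below, $x\in M$ and $u,v\in T_xM$ with $|u|\le1$ and $|v|=1$. The symbols $o(1)$
and $O(1)$ refer to $t\to0$. They may depend on $f$, the metrics and the
embedding, but by compactness they are uniform in $x$, $u$ and $v$. Tangent
vectors are measured in the Riemannian metrics; on the spaces
$T_yN\subset\R^m$ this norm is uniformly comparable to the Euclidean one.

\smallskip\noindent\emph{Step 2: rescaling.}
Put $y=f(x)$, pick a unit vector $e\in T_xM$, and set
\[
\lambda=\dist\bigl(y,f(\exp_x te)\bigr),\qquad
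h=\lambda^{-1}\exp_y^{-1}\circ f\circ\exp_x(t\,\cdot\,).
\]
Then $\lambda>0$ since $f$ is injective, and $\lambda=o(1)$ since $f$ is
uniformly continuous. For small $t$, the map $h$ embeds the ball of radius $R$
in $T_xM$ into $T_yN$, with $h(0)=0$ and $|h(e)|=1$. Both exponential maps are
used only on balls of radius $o(1)$, where their dilatation is $1+o(1)$. Hence
$K(h)\le(1+o(1))K\le K_1$, and Lemma \ref{lem:iso} gives a linear isometry
$A\colon T_xM\to T_yN$ with
\begin{equation}\label{eq:close}
|h(u)-Au|\le\eta .
\end{equation}
In particular $|h(u)|\le2$. As $\exp_yw=y+w+O(|w|^2)$ in $\R^m$, it follows that
\begin{equation}\label{eq:f}
f(\exp_x tu)-y=\lambda\bigl(h(u)+o(1)\bigr).
\end{equation}
Define $Lv=-\int\partial_v\rho(u)\,h(u)\,du\in T_yN$. Integration by parts gives
$-\int\partial_v\rho(u)\,Au\,du=Av$. So \eqref{eq:close} implies
\begin{equation}\label{eq:L}
|Lv-Av|\le C\eta,\qquad\text{and hence}\qquad 1-C\eta\le|Lv|\le1+C\eta .
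\end{equation}

\smallskip\noindent\emph{Step 3: the derivative.}
Keeping $y$ fixed, write $F_t=y+P/Q$, where
\[
P=\int_M k(\cdot,z)\,(f(z)-y)\,dz,\qquad Q=\int_M k(\cdot,z)\,dz .
\]
To evaluate these and their derivatives at $x$, substitute $z=\exp_x tu$, so
that $dz=t^d(1+o(1))\,du$. The gradient of $\dist(\cdot,z)^2$ at $x$ is $-2tu$.
Thus $k(\cdot,z)$ has value $t^{-d}\rho(u)$ at $x$, and its derivative there in
the direction $v$ is $-t^{-d-1}\partial_v\rho(u)$. Using \eqref{eq:f},
$\int\rho=1$ and $\int\partial_v\rho=0$, we obtain
\begin{align*}
Q(x)&=1+o(1), & t\,dQ_x(v)&=o(1),\\
P(x)&=\lambda\,O(1), & t\,dP_x(v)&=\lambda\bigl(Lv+o(1)\bigr).
\end{align*}
The quotient rule gives $(t/\lambda)\,(dF_t)_x(v)=Lv+o(1)$.

The function $(p,w)\mapsto|d\pi_p(w)|$ is uniformly continuous on compact
subsets of $U\times\R^m$. Moreover $F_t(x)=y+o(1)$, and $d\pi_y$ is the identity
on $T_yN$. Therefore
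\[
\frac t\lambda\,\bigl|(dg_t)_x(v)\bigr|
=\bigl|d\pi_{F_t(x)}\bigl(Lv+o(1)\bigr)\bigr|=|Lv|+o(1).
\]
By \eqref{eq:L}, once $t$ is small we have
\begin{equation}\label{eq:final}
1-\delta\le\frac t\lambda\,\bigl|(dg_t)_x(v)\bigr|\le1+\delta
\end{equation}
for every $x\in M$ and every unit vector $v\in T_xM$.

\smallskip\noindent\emph{Step 4: injectivity.}
By \eqref{eq:final}, $g_t$ is a local diffeomorphism of closed connected
manifolds, and so a covering map. It is homotopic to the homeomorphism $f$, so
it is surjective on fundamental groups and has a single sheet. Thus $g_t$ is a
diffeomorphism. Since $\lambda$ does not depend on $v$, \eqref{eq:final} also
gives $K(g_t)\le(1+\delta)/(1-\delta)\le K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}(2)]
Decrease $K$ so that part (1) holds with $\sqrt{K'}$ in place of $K'$, and let
$g$ be a $\sqrt{K'}$-quasiconformal diffeomorphism near $f$. Let $a$ and $b$ be
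the prescribed triangulations of $M$ and $N$. Both $ga$ and $b$ are smooth
triangulations of $N$. Lemma \ref{lem:pl} gives $w$ arbitrarily near the
identity, with $K(w)\le\sqrt{K'}$ and $b^{-1}wga$ piecewise linear. Then $wg$ is
the required approximation.
\end{proof}

\section{Homeomorphisms far from being piecewise linear or smooth}\label{sec:far}

\subsection{Products of spheres}

We use four classical theorems. The book \cite{Rud} has an exposition of the
first two.

\begin{itemize}
\item[(A)] (Kirby--Siebenmann \cite{KS}.) If $V$ is a closed $\pl$-manifold of
dimension at least $5$ and $H^3(V;\Z/2)\ne0$, then some homeomorphism $V'\to V$
from a $\pl$-manifold $V'$ is not isotopic to a $\pl$-homeomorphism.

\item[(B)] (Sullivan \cite{Sul67}.) If $V$ is a closed simply connected
$\pl$-manifold of dimension at least $5$ and $H_3(V;\Z)$ has no $2$-torsion,
then every $\pl$-manifold homeomorphic to $V$ is $\pl$-homeomorphic to $V$.

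\item[(C)] (\v{C}ernavski\u{\i} \cite{Cer}, Edwards--Kirby \cite{EK}.) The
homeomorphism group of a closed manifold is locally contractible. In particular,
isotopy classes are open in the uniform topology.

\item[(D)] (Sullivan \cite{Sul79}, Tukia--V\"ais\"al\"a \cite{TV81}.) Every
homeomorphism of a closed Riemannian manifold of dimension other than $4$ is a
uniform limit of quasiconformal homeomorphisms.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:far}]
Fix a smooth triangulation of $M=S^3\times S^{d-3}$. This manifold is simply
connected, and $H_3(M;\Z)$ is free and nonzero, so (A) and (B) apply. Take
$\phi\colon V'\to M$ from (A) and a $\pl$-homeomorphism $\psi\colon M\to V'$
from (B). The isotopy class of $\phi\psi$ contains no $\pl$-homeomorphism. If
$\phi\psi$ reverses orientation, compose it with an orientation reversing
$\pl$-homeomorphism of $M$; one is obtained by approximating a reflection of the
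factor $S^3$, using Lemma \ref{lem:pl}. We now have an orientation preserving
isotopy class with no $\pl$ member. It is open by (C), so by (D) it contains a
quasiconformal map $f$. The class is then a neighborhood of $f$ containing no
$\pl$-homeomorphism.
\end{proof}

\subsection{Milnor's sphere}

Milnor \cite{Mil} constructed a closed $7$-manifold $\Sigma$ that has a Morse
function with just two critical points and has no orientation reversing
diffeomorphism. The Morse function presents it as $D^7\cup_\varphi D^7$ for a
diffeomorphism $\varphi$ of $S^6$. The bilipschitz identification of such a
manifold with the round sphere, used next, is well known; compare \cite{KT}.

\begin{proof}[Proof of Proposition \ref{prop:milnor}]
The radial extension $s\theta\mapsto s\varphi(\theta)$ is a bilipschitz map of
$D^7$. Using it on one ball and the identity on the other gives a bilipschitz
homeomorphism $c\colon\Sigma\to D^7\cup_{\mathrm{id}}D^7=S^7$. If $\sigma$ is a
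reflection of $S^7$, then $f=c^{-1}\sigma c$ is bilipschitz and has degree $-1$.
Every map close enough to $f$ also has degree $-1$, and so is not a
diffeomorphism of $\Sigma$.
\end{proof}

\end{document}
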